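\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Opt}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Exact asymptotics for reflected Brownian motion in an orthant]{Exact asymptotics for the Green's function and the stationary density of a reflected Brownian motion in an orthant of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian motion in $\R_+^d$ with a Harrison--Reiman reflection matrix. When the process avoids the edges of the orthant, we find the exact asymptotics of its Green's function, or of its stationary density, in almost every direction and in every dimension. With no condition on the edges, we find the exact tails of the stationary workloads and of the total queue length.

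The power of the distance in front of the exponential is read from the optimal paths of the large deviation problem. We describe these paths through the kernel, and then apply a local limit theorem after a change of measure along them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
Reflected Brownian motion in an orthant was constructed by Harrison and Reiman \cite{HR} to model open queueing networks in heavy traffic. It also describes the gaps between competing Brownian particles \cite{Sa}. Its long-run behaviour is encoded by the stationary density if it is positive recurrent, and by the Green's function if it is transient.

In dimension two the asymptotics of both functions are well understood. Dai and Miyazawa \cite{DM} found the exact tails of the stationary marginals, and Franceschi and Kourkova \cite{FK} expanded the stationary density along rays. Green's functions were treated in a half-plane by Ernst and Franceschi \cite{EF}, in a wedge by Franceschi, Kourkova and Petit \cite{FKP}, and in a degenerate case by Petit \cite{Pe}. These works use a kernel functional equation whose unknown boundary transforms depend on one complex variable; see the survey \cite{Fr}. Related exact results concern the suprema of a planar Brownian motion \cite{DJR} and random walks reflected on a single hyperplane \cite{IR}.

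For $d\ge3$ the boundary transforms depend on several variables, and much less is known. The exponential rate of the stationary law is the value of a variational problem \cite{Ma,DR}, and there are conjectures on the decay rates of the marginals \cite{MK}. Exact asymptotics are available for special models, such as product forms \cite{HW} and a three-node tandem queue \cite{DDZ}. This article obtains them in every dimension, for an explicit class of models with non-empty interior.

Three of our tools come from elsewhere. Exponential changes of measure along a face were used for exact asymptotics by Foley and McDonald \cite{FM}. The oblique projections below are those which describe derivatives of the Skorokhod map \cite{LR}. The piecewise affine function of Section~\ref{sec:mom} is modelled on the subsolutions of Dupuis, Sezer and Wang \cite{DSW}.

\subsection*{Main results}
Let $Z_t=z_0+X_t+RL_t$ be the reflected Brownian motion in $\R_+^d$. Here $X$ is a Brownian motion with drift $\mu$ and positive definite covariance $\Sigma$, and $L^i$ increases only when $Z^i=0$. We write $R^i$ for the columns of $R$ and $[d]=\{1,\dots,d\}$. Inequalities between vectors or matrices are entrywise. Two assumptions hold throughout.

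\begin{assumption}[Harrison--Reiman reflection]
$R=I-Q$, where $Q\ge0$ has zero diagonal and spectral radius less than $1$.
\end{assumption}

\begin{assumption}[Non-critical drift]
Either \textup{(T)} some coordinate of $R^{-1}\mu$ is positive, or \textup{(S)} $R^{-1}\mu<0$.
\end{assumption}

Case (T) contains the positive drifts considered in \cite{FKP}. The process is then transient, and $G$ denotes its Green's measure $\int_0^\infty\P_{z_0}(Z_t\in\cdot)\,dt$. In case (S), $G$ denotes the stationary distribution. In both cases $g$ is the smooth density of $G$ in the open orthant, away from $z_0$ in case (T).

Let $D$ be the diagonal part of $\Sigma$, with entries $D_i$. By a theorem of Sarantsev \cite{Sa}, $Z$ almost surely avoids all the edges $\{z_i=z_j=0\}$ at positive times if and only if
\begin{equation}\tag{E}\label{E}
\Lambda:=RD+DR^\top-2\Sigma\ \ge\ 0 .
\end{equation}
Equality is the skew-symmetry condition for a product form. For competing Brownian particles, \eqref{E} says that the variances are a concave function of the rank, or equivalently that there are no triple collisions.

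The kernel and the boundary polynomials are
\[
\gamma(p)=\tfrac12p\cdot\Sigma p+\mu\cdot p,\qquad \gamma_i(p)=R^i\cdot p .
\]
We put $\mu_p=\mu+\Sigma p$. An absolutely continuous path $\xi:[0,T]\to\R^d$ with $\xi(0)=0$ has a \emph{tilt} $p(t)$, defined by $\dot\xi(t)=\mu_{p(t)}$, and a \emph{cost} $\frac12\int_0^Tp\cdot\Sigma p\,dt$. Let $z$ be the reflection of $\xi$ started at $0$. We denote by $V(y)$ the least cost, over all $T$ and $\xi$, of reaching $z(T)=y$. The minimisers are called \emph{optimal paths}.

In the situations considered below, optimal paths turn out to be piecewise linear. A \emph{phase} is a maximal interval on which the tilt is constant. In case (S), an initial wait at the origin is not counted. Suppose that the successive tilts are $p^1,\dots,p^n$, and let $U_k$ be the support of $p^{k+1}-p^k$. Let $P_U$ be the projection onto $\{z_U=0\}$ along the vectors $R^i$, $i\in U$, and put $w_k=P_{U_{n-1}}\cdots P_{U_k}\mu_{p^k}$, so that $w_n=\mu_{p^n}$. We define
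\[
m=\text{the largest number of phases of an optimal path to }y,\qquad \rho=\dim\operatorname{span}(w_1,\dots,w_n).
\]

\begin{theorem}[Asymptotics in almost every direction]\label{thm1}
Assume \eqref{E}. For almost every $y\in(0,\infty)^d$, the function $V$ is differentiable at $y$, the integer $m$ is finite, and $\rho$ is the same for all optimal paths to $y$. There is a constant $C(y)\in(0,\infty)$ such that, locally uniformly in $\zeta\in\R^d$,
\begin{equation}\label{main}
g(ry+\zeta)\underset{r\to\infty}{\sim}C(y)\,r^{\,m-\frac{d+\rho}2}\,e^{-rV(y)-\nabla V(y)\cdot\zeta}.
\end{equation}
In case \textup{(T)} we have $C(y)=\sum_pC_p(y)h_p(z_0)$. The sum runs over the first tilts of the optimal paths with $m$ phases, the constants $C_p(y)>0$ do not depend on $z_0$, and
\begin{equation}\label{hp}
h_p(z_0)=e^{p\cdot z_0}+\sum_{i:\gamma_i(p)\ne0}\gamma_i(p)\,\E_{z_0}\int_0^\infty e^{p\cdot Z_t}dL^i_t
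\end{equation}
is finite, positive and harmonic.

Without \eqref{E}, the same conclusions hold for almost every $y$ such that $\gamma_i(\nabla V(y))>0$ for all $i$.
\end{theorem}

In particular, under (T) and \eqref{E}, the Martin kernel converges along almost every ray. In the recurrent case the exponent simplifies, and a trace of the product form survives under the inequality \eqref{E}.

\begin{theorem}[Asymptotics of the stationary density]\label{thm2}
Assume \textup{(S)} and \eqref{E}. There is a countable set which contains $\nabla V(y)$ for almost every $y$. For almost every $y$ we have $m\ge\rho=d$, so that
\[
g(ry)\sim C(y)\,r^{m-d}e^{-r\nabla V(y)\cdot y}.
\]
\end{theorem}

The last result needs no condition on the edges. It concerns non-negative combinations of the workloads $R^{-1}Z$.

\begin{theorem}[Tails for all Harrison--Reiman networks]\label{thm3}
Assume \textup{(S)}, and let $Z_\infty$ have the stationary distribution.
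\begin{itemize}
\item[(i)] Let $A$ be an $l\times d$ matrix with no zero row and $AR\ge0$. Put $W(a)=\min\{V(y):Ay\ge a\}$. For almost every $a\in(0,\infty)^l$ such that $\nabla W(a)>0$, there is $C(a)\in(0,\infty)$ such that
\[
\P(AZ_\infty\ge ra)\sim C(a)\,r^{\,m-\frac{l+\rho}2}e^{-rW(a)} .
\]
Here $m$ and $\rho$ refer to the optimal paths for $W(a)$, with $w_k$ as in Section~\ref{sec:phases}.
\item[(ii)] Let $c\neq0$ satisfy $R^\top c\ge0$. For $U\subset[d]$ such that $c^U:=P_U^\top c\ne0$, put $\alpha_U=-2\mu\cdot c^U/(c^U\cdot\Sigma c^U)$. Let $\alpha=\min_U\alpha_U$. Let $m$ be the largest number of distinct vectors $c^U$ with $\alpha_U=\alpha$ which are totally ordered entrywise. Then, for some $C\in(0,\infty)$,
\[
\P(c\cdot Z_\infty\ge r)\sim C\,r^{m-1}e^{-\alpha r}.
\]
\end{itemize}
\end{theorem}

In an open network the column sums of $Q$ are at most $1$. Part (ii) then applies to the total queue length, $c=(1,\dots,1)$, with no exceptional parameters.

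\begin{rem}[Comparison with the quadrant]
If $d=2$ and $\mu>0$, the boundary transforms of \cite{FKP} have no pole for our matrices $R$. Formula \eqref{main} is then the saddle point term of that paper, with $m=\rho=1$, and \eqref{hp} is the numerator of its constant $c_0$.

In dimension three, several phases occur even if $\mu>0$. Take $R=I$, unit variances, a single non-zero correlation $\Sigma_{12}<0$, and $\mu=(1,1,\mu_3)$ with $\mu_3$ large. For $y$ close to $(0,1,0)$, the tilt $p$ of the cheapest straight path satisfies $p_1>0$ and $\gamma(0,p_2,p_3)>0$. By Proposition~\ref{structure}(c), that path is not optimal for almost every such $y$.
\end{rem}

\begin{rem}[What is not covered]
We obtain the leading term only, and we leave out a null set of directions. In the quadrant, \cite{FKP} gives full expansions, treats the transitional directions and allows more matrices $R$. If \eqref{E} fails and some $\gamma_i(\nabla V(y))$ is negative, an optimal path may run along a face without being pushed by it. We expect other exponents in that case, and we do not treat it.
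\end{rem}

\subsection*{Plan and strategy of proof}
Section~\ref{sec:sk} collects facts on the Skorokhod problem and on subgradients of $V$. Section~\ref{sec:crit} studies the zeros of the kernel which can serve as tilts; it contains the inequality through which \eqref{E} enters. Section~\ref{sec:phases} deduces the form of the optimal paths. These need not be unique, and they may return to a face which they have left. Section~\ref{sec:mom} bounds the Laplace transforms that appear between two phases. Section~\ref{sec:neg} changes the measure along an optimal path and proves an upper bound of the right polynomial order. Section~\ref{sec:ess} computes the main contribution and concludes. Two technical lemmas are proved in the appendices.

\section{Skorokhod problem and subgradients}\label{sec:sk}

\subsection*{The reflection map}
For a continuous $\xi$, let $z=z(0)+\xi+R\ell$ solve the Skorokhod problem. We say that face $i$ is \emph{met} when $z_i=0$, and that it \emph{pushes} during $[s,t]$ if $\ell_i(t)>\ell_i(s)$. The \emph{zero set} of a point $y$ is $\{i:y_i=0\}$. For $U\subset[d]$, the \emph{$U$-system} is the Skorokhod problem with matrix $R_{UU}$ driven by $\xi_U$. Note that $R_{UU}^{-1}\ge0$. We call $U$ \emph{stable for $p$} if $R_{UU}^{-1}(\mu_p)_U<0$. The letters $c,C$ denote positive constants which may change from line to line. We use the following facts.

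\begin{itemize}
\item[(P1)] The pair $(z,\ell)$ is a Lipschitz function of $z(0)+\xi$ in the uniform norm, with a constant independent of the horizon \cite{HR}.
\item[(P2)] If $z(0)\le z'(0)$ and $\xi'-\xi$ is non-decreasing, then $z\le z'$ and $\ell-\ell'$ is non-decreasing \cite{KW}. Hence $z_U$ is at most the solution of the $U$-system with the same starting point. The two agree as long as no face $j\notin U$ with $Q_{ij}>0$ for some $i\in U$ pushes.
\item[(P3)] If $\xi$ is linear, each $z_i$ is the positive part of a concave function. If also $R^{-1}\dot\xi<0$, then $z(t)=0$ for $t\ge C|z(0)|$.
\item[(P4)] In case (S), $|\E_z\varphi(Z_t)-\E\varphi(Z_\infty)|\le Ce^{C|z|-ct}$ for all measurable $\varphi$ with $|\varphi|\le e^{c|\cdot|}$ \cite{BL}. By (P2), two solutions started from $z$ and from $0$ with the same $X$ are therefore at mean distance at most $Ce^{C|z|-ct}$ at time $t$.
\end{itemize}

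To check (P3), recall that $\ell$ is obtained by iterating $\ell\mapsto\sup_{s\le\cdot}(Q\ell(s)-z(0)-\xi(s))^+$ from $\ell=0$. All iterates are convex, so the supremum can be dropped. Thus $z$ and $\ell$ are the positive and negative parts of $z(0)+\xi-Q\ell$. At each time they solve a linear complementarity problem, whose unique solution has $z(t)=0$ once $R^{-1}(z(0)+\xi(t))\le0$.

For $K\subset[d]$ and $p\in\R^d$, let $(v^K(p),\lambda^K(p))$ be the unique solution of
\[
v=\mu_p+R\lambda,\qquad \lambda\ge0,\qquad\supp\lambda\subset K,\qquad v_K\ge0,\qquad v\cdot\lambda=0 .
\]
It is continuous in $p$. A path with tilt $p$ leaves a point with zero set $K$ at velocity $v^K(p)$. If only faces of $K$ are met during $[s,t]$, then (P1) and (P2) give
\begin{equation}\label{comp}
z_i(t)\ge(t-s)v_i^K(p)-C\sup_{s\le t'\le t}|\xi(t')-\xi(s)-(t'-s)\mu_p|,\qquad i\in K .
\end{equation}
If moreover the tilt is $p$, then $d\ell\le\lambda^K(p)\,dt$ on $[s,t]$.

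\subsection*{Optimal paths}
We call $p$ \emph{critical} if $\gamma(p)=0$, and we call $\gamma_i(p)$ the \emph{charge} of $p$ on face $i$. The next lemma is proved in Appendix~\ref{app:ex}.

\begin{lemma}[Existence of optimal paths]\label{exist}
The function $V$ is Lipschitz and positively homogeneous, and $V(y)\ge c|y|$ in case \textup{(S)}. Optimal paths to $y$ exist, and their tilt is critical at almost every time. Their duration is at most $C|y|$, apart from an initial wait at the origin in case \textup{(S)}.
\end{lemma}

In particular optimal paths have bounded speed. Write $q\in\partial V(y)$ if $V(y')\ge V(y)+q\cdot(y'-y)-o(|y'-y|)$ as $y'\to y$ in $\R_+^d$. In that case $q-u\in\partial V(y)$ for every $u\ge0$ supported by the zero set of $y$. For any $q$, the cost rate of a path with tilt $p$ is
\begin{equation}\label{cost}
\tfrac12p\cdot\Sigma p=q\cdot\dot\xi-\gamma(q)+\tfrac12(p-q)\cdot\Sigma(p-q).
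\end{equation}

\begin{lemma}[Consequences of the subgradient inequality]\label{tests}
Let $y$ have zero set $K$, and let $q\in\partial V(y)$.
\begin{itemize}
\item[(i)] If $\gamma_i(q)\lambda_i^K(q)\ge0$ for all $i$, then $\gamma(q)\le0$.
\end{itemize}
Suppose in addition that $y=z(t)$ lies on an optimal path, and let $0\le s<t$.
\begin{itemize}
\item[(ii)] If $\gamma(q)\le0$ and $\gamma_i(q)\le0$ for all $i\in K$, then $q$ is critical and $v_i^K(q)=0$ for all $i\in K$.
\item[(iii)] Suppose that $\gamma_i(q)\ge0$ for every face met during $[s,t]$, and that no face with $\gamma_i(q)\neq0$ pushes during $[s,t]$. Then the tilt is $q$ on $[s,t]$.
\item[(iv)] If the tilt is $q$ on $[s,t]$ and no face with $\gamma_i(q)\ne0$ is met during $(s,t]$, then $q\in\partial V(z(s))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Follow the tilt $q$ from $y$ for a short time $\eps$. This leads to $y+\eps v^K(q)$ at the cost $\eps(q\cdot v^K(q)-\sum_i\gamma_i(q)\lambda^K_i(q)-\gamma(q))$. By the subgradient inequality, this cost is at least $\eps q\cdot v^K(q)-o(\eps)$.

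(ii) The cost of $[t-\eps,t]$ is $V(z(t))-V(z(t-\eps))$. It is at most $q\cdot(z(t)-z(t-\eps))+o(\eps)$, and hence at most $q\cdot(\xi(t)-\xi(t-\eps))+o(\eps)$. By \eqref{cost}, $\gamma(q)=0$ and $\int_{t-\eps}^t|p-q|^2=o(\eps)$. Then \eqref{comp} gives $0=z_i(t)\ge\eps v_i^K(q)-o(\eps)$ for $i\in K$.

(iii) Replace $\xi$ by $\xi+\eps\varphi$ on $[s,t]$, with $\varphi$ smooth and $\varphi(s)=0$. For small $\eps$ no new face is met. So $z(t)$ moves by $O(\eps)$, and $q\cdot z(t)$ increases by at least $\eps q\cdot\varphi(t)$. The cost increases by $\eps\int p\cdot\dot\varphi+O(\eps^2)$. Hence $\int_s^t(p-q)\cdot\dot\varphi\ge0$ for all $\varphi$.

(iv) Run the same driving path from a point $y'$ close to $z(s)$, and let $K'$ be the zero set of $z(s)$. Just after time $s$ we have $d\ell\le\lambda^{K'}(q)dt$, and $\lambda^{K'}(q)$ vanishes on the charged faces. Later these faces are not met, by (P1). So the endpoint moves by $O(|y'-z(s)|)$, and its scalar product with $q$ moves by exactly $q\cdot(y'-z(s))$. It remains to use $q\in\partial V(z(t))$.
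\end{proof}

\section{Critical points of the kernel}\label{sec:crit}

For $K\subset[d]$ and $\kappa\in\R^K$, put
\[
\U_K(\kappa)=\{u\ge0:\ \supp u\subset K,\ (R^\top u)_i\le\kappa_i\text{ whenever }u_i>0\}.
\]
This is a finite union of compact polytopes. Note that $(R^\top u)_j=-\sum_iQ_{ij}u_i\le0$ if $u_j=0$. We also put
\[
\A_K(p)=p-\U_K\big((\gamma_i(p))_{i\in K}\big).
\]
Thus $\A_K(p)$ is obtained by lowering some coordinates of $p$ in $K$, while keeping non-negative charges on the faces concerned. The relation $q\in\A_K(p)$ is a partial order, and the word \emph{chain} refers to this order.

\begin{lemma}[Critical points below $p$]\label{crit}
Suppose that $\gamma(p-\cdot)\le0$ on $\U_K(\kappa)$. Let $u\in\U_K(\kappa)$ be such that $q=p-u$ is critical, and let $U=\supp u$.
\begin{itemize}
\item[(a)] We have $(R^\top u)_U=\kappa_U$, and $U$ is stable for $q$.
\item[(b)] If $\kappa\ge0$, then $v_i^K(q)>0$ for every $i\in K$ such that $(R^\top u)_i<\kappa_i$.
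\end{itemize}
\end{lemma}

\begin{proof}
For $i\in S\subset K$, let $e^{S,i}\ge0$ be the $i$th row of $R_{SS}^{-1}$, extended by zero. Then $R^\top e^{S,i}$ equals $1$ at $i$, vanishes on $S\setminus\{i\}$, and is non-positive off $S$.

(a) Let $i\in U$ and $e=e^{U,i}$. For small $\eps>0$ we have $u-\eps e\in\U_K(\kappa)$, so that $\eps e\cdot\mu_q+\frac12\eps^2e\cdot\Sigma e\le0$. Hence $e\cdot\mu_q<0$, which is the stability. If $(R^\top u)_i<\kappa_i$, the same argument applies to $u+\eps e$ and gives the opposite sign.

(b) Let $S=\{j\in K:v^K_j(q)=0\}$. Suppose that $i\in S$ and $(R^\top u)_i<\kappa_i$. With $e=e^{S,i}$ we have $u+\eps e\in\U_K(\kappa)$ for small $\eps$. But $e\cdot\mu_q=-\lambda_i^K(q)\le0$, so that $\gamma(q-\eps e)>0$. This is a contradiction.
\end{proof}

The following lemma is where \eqref{E} is used. It says that passing from $p$ to a lower critical point can only speed up the departure from the faces not involved. This will prevent optimal paths from touching a face of negative charge at a positive time.

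\begin{lemma}[Monotonicity of the velocities]\label{key}
Assume \eqref{E}. Let $p$ be critical, let $(v,\lambda)=(v^K(p),\lambda^K(p))$, and suppose that
\begin{equation}\label{leave}
v_i>0\quad\text{for every }i\in K\text{ with }\gamma_i(p)\ne0 .
\end{equation}
Let $\kappa=s(\gamma_i(p))_{i\in K}$ for some $s>0$, and suppose that $\gamma(p-\cdot)\le0$ on $\U_K(\kappa)$. Let $u\in\U_K(\kappa)$ be such that $q=p-u$ is critical. Put $U=\supp u$ and $F=\{i\in U:v_i>0\}$. Then:
\begin{itemize}
\item[(a)] $\gamma_i(p)>0$ for all $i\in F$;
\item[(b)] $v_j^K(q)>0$ for every $j\in K\setminus U$ such that $v_j>0$ or $(R^\top u)_j<0$;
\item[(c)] if $|F|\ge2$, then $p-u'$ is critical for some $u'\in\U_K(\kappa)\setminus\{0,u\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=U\setminus F$. By \eqref{leave} and Lemma~\ref{crit}(a), $(R^\top u)_S=\kappa_S=0$. For $i\in F$, let $b^i\ge0$ be supported by $S\cup\{i\}$, with $b^i_i=1$ and $(R^\top b^i)_S=0$. Then $u=\sum_{i\in F}u_ib^i$. For $i,j\in F$ put
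\[
R'_{ij}=(R^\top b^i)_j,\qquad D'_i=\frac{b^i\cdot\Sigma b^i}{R'_{ii}},\qquad \beta_i=b^i\cdot\mu_p=v_i-\lambda\cdot R^\top b^i\ \ge\ v_i>0 .
\]
The matrix $R'$ is a Schur complement in $R_{UU}$. It is invertible, with positive diagonal and non-positive entries elsewhere. Moreover $\sum_{i\in F}u_iR'_{ij}=\kappa_j$.

If $\kappa_i>0$, then $u^{(i)}=\kappa_ib^i/R'_{ii}$ belongs to $\U_K(\kappa)$, and $\gamma(p-u^{(i)})=(\kappa_i/R'_{ii})(\frac12D_i'\kappa_i-\beta_i)$. Therefore, whatever the sign of $\kappa_i$,
\begin{equation}\label{one}
\tfrac12D'_i\kappa_i\le\beta_i,\qquad i\in F.
\end{equation}
Condition \eqref{E} gives $2b^i\cdot\Sigma b^j\le R'_{ij}D_j+R'_{ji}D_i$. Taking $i=j$ yields $D'_i\le D_i$. Since $R'_{ij}\le0$ for $i\neq j$, it follows that
\begin{equation}\label{two}
2b^i\cdot\Sigma b^j\le R'_{ij}D'_j+R'_{ji}D'_i,\qquad i,j\in F .
\end{equation}
Consequently
\[
0=\gamma(q)=-\sum_{i\in F}u_i\beta_i+\tfrac12u\cdot\Sigma u\le\sum_{i\in F}u_i\big(\tfrac12D'_i\kappa_i-\beta_i\big)\le0 .
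\]
So \eqref{one} and \eqref{two} are equalities. This proves (a), and also (c) with $u'=u^{(i)}$.

We turn to (b). By (a), the set $K'=\{i\in K:\kappa_i\ge0\}$ contains $U$. Let $(v^*,\lambda^*)=(v^{K'}(q),\lambda^{K'}(q))$. Lemma~\ref{crit}(b), applied to $K'$, shows that $\lambda^*$ is supported by $U\cup N$, where $N=\{j\in K'\setminus U:(R^\top u)_j=\kappa_j=0\}$. We have $Q_{ij}=0$ for $i\in U$ and $j\in N$, and $U$ is stable for $q$. Hence $v^*_U=0$. Take the scalar product of $v^*=\mu_p-\Sigma u+R\lambda^*$ with $b^i$, and use the equalities in \eqref{one} and \eqref{two}. This gives
\[
\sum_{j\in F}R'_{ij}\lambda^*_j=b^i\cdot\Sigma u-\beta_i=\tfrac12\sum_{j\in F}R'_{ij}D'_ju_j,\qquad i\in F .
\]
So $\lambda^*_j=\frac12D'_ju_j\le\frac12D_ju_j$ for $j\in F$.

Put $\sigma=\lambda^*-\lambda-\frac12Du$. By the definition of $\Lambda$,
\begin{equation}\label{vel}
v^*=v-\tfrac12DR^\top u+\tfrac12\Lambda u+R\sigma .
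\end{equation}
The set $J=\{j:\sigma_j>0\}$ is contained in $\supp\lambda^*\setminus F\subset S\cup N$. On $J$ we therefore have $v^*=0$ and $R^\top u=0$. Then \eqref{vel} gives $R_{JJ}\sigma_J\le(R\sigma)_J\le0$, which forces $J=\emptyset$.

Now let $j\in K\setminus U$ with $v_j>0$. Then $\sigma_j=\lambda_j^*$, so $\sigma_j=0$, and \eqref{vel} gives $v^*_j\ge v_j>0$. By \eqref{leave} this covers every $j\in K\setminus K'$, and hence $v^*=v^K(q)$. Finally, if $j\in K\setminus U$ satisfies $v_j=0$ and $(R^\top u)_j<0$, then $\kappa_j=0$, and $v_j^*>0$ by Lemma~\ref{crit}(b).
\end{proof}

\begin{lemma}[Sign of the kernel below a subgradient]\label{sign}
Let $y$ have zero set $K$, and let $p\in\partial V(y)$. Suppose either that $\gamma_i(p)\ge0$ for all $i\in K$, or that $p$ is critical and \eqref{E} and \eqref{leave} hold. Then $\gamma\le0$ on $\A_K(p)$.
\end{lemma}

\begin{proof}
In the first case every element of $\A_K(p)$ is a subgradient with non-negative charges on $K$, and Lemma~\ref{tests}(i) applies.

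In the second case let $\U=p-\A_K(p)$, and let $S=\{i\in K:v_i=0\}$. Every $u\in\U$ satisfies $(R^\top u)_S\le0$. Hence $|u|\le C|u_{K\setminus S}|$, and $u\cdot\mu_p=u\cdot v-\lambda\cdot R^\top u\ge c|u|$. For $u\ne0$ and $s>0$, we have $\gamma(p-su)\le0$ if and only if
\[
s\le s(u):=\frac{2u\cdot\mu_p}{u\cdot\Sigma u},
\]
and $s(u)\ge c/|u|$. Suppose that $s_0=\inf_{\U\setminus\{0\}}s(u)<1$. The infimum is attained at some $u$, and Lemma~\ref{key} applies to $s_0u$ with $s=s_0$.

Take $s\in(s_0,1)$ close to $s_0$, and let $q=p-su\in\partial V(y)$. If $j\in K$ and $\gamma_j(p)\ge0$, then $\gamma_j(q)\ge0$. If $j\in K$ and $\gamma_j(p)<0$, then $v_j^K(q)>0$ by Lemma~\ref{key}(a),(b) and continuity, so $\lambda^K_j(q)=0$. Lemma~\ref{tests}(i) now gives $\gamma(q)\le0$, which contradicts $s>s(u)$.
\end{proof}

\section{The phases of an optimal path}\label{sec:phases}

\subsection*{A common setting}
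We treat the three theorems together. We fix an $l\times d$ matrix $A$, a function $W$ on a cone of $\R^l$, and a point $a$ where $W$ is differentiable. We put $\theta=\nabla W(a)$. There are two situations.
\begin{itemize}
\item[(I)] Condition \eqref{E} holds, $A=I$, $W=V$ and $a=y\in(0,\infty)^d$.
\item[(II)] We have $AR\ge0$ and $\theta>0$. Either $A=R^{-1}$, $W=V(R\,\cdot)$ and $a=R^{-1}y$ with $y\in(0,\infty)^d$, or $A$, $W$ and $a$ are as in Theorem~\ref{thm3}(i).
\end{itemize}
In each case $W$ is Lipschitz and positively homogeneous. So it is differentiable almost everywhere, and $W(a)=\theta\cdot a$.

Let $\Opt$ be the set of paths which achieve $W(a)$. Each of them satisfies $Az(T)=a$; in Theorem~\ref{thm3} this follows from $\theta>0$. Each also satisfies $A^\top\theta\in\partial V(z(T))$, because $V\ge W(A\,\cdot)$. We fix a constant $H$ larger than the bound on durations in Lemma~\ref{exist}. In case (S) we always take $T=H$, so that every path of $\Opt$ starts with a wait at the origin.

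Let $\mathcal M$ be the countable set of matrices $AP_UP_{U'}\cdots$ with finitely many factors. For $M\in\mathcal M$, put $B(M)=\{i:MR^i\ne0\}$. As long as no face of $B(M)$ pushes, $Mz$ and $M\xi$ have the same increments. In situation (II) we have $MR\ge0$, so that $B(M)=\{i:\gamma_i(M^\top\theta)>0\}$. Note that $P_U^\top p$ is the vector which agrees with $p$ off $U$ and has no charge on $U$.

\begin{prop}[Structure of optimal paths]\label{structure}
For each path of $\Opt$ there are times $0=t_0<\dots<t_n=T$ and sets $U_1,\dots,U_n$, all non-empty except possibly $U_n$, with the following properties. Put
\[
M_{n+1}=A,\qquad M_k=M_{k+1}P_{U_k},\qquad p^k=M_k^\top\theta,\qquad B_k=B(M_k),
\]
and let $K_k$ be the zero set of $z(t_k)$.
\begin{itemize}
\item[(a)] For $1\le k\le n$, the tilt on $(t_{k-1},t_k)$ is the critical point $p^k$. No face of $B_k$ is met during $(t_{k-1},t_k]$.
\item[(b)] For $1\le k\le n$, the point $p^k$ is the least element of $\A_{K_k}(p^{k+1})$, and $u^k=p^{k+1}-p^k$ has support $U_k$. The faces of $B_{k+1}\cap K_k$ belong to $U_k$ and have positive charge for $p^{k+1}$. We have $Q_{ij}=0$ for $i\in U_k$ and $j\in K_k\setminus U_k$. The set $U_k$ is stable for $p^k$, and $z_{U_k}=0$ on an interval ending at $t_k$.
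\item[(c)] For $0\le k\le n$, we have $\gamma\le0$ on $\A_{K_k}(p^{k+1})$. Let $q$ be a critical element of this set, and put $U=\supp(p^{k+1}-q)$ and $M=M_{k+1}P_U$. Then $q=M^\top\theta$, the set $U$ is stable for $q$, and $v_i^{K_k}(q)>0$ for all $i\in B(M)\cap K_k$.
\end{itemize}
\end{prop}

\begin{proof}
We go backwards in time. Suppose that we have reached a time $t$ with a matrix $M'\in\mathcal M$ such that $p=M'^\top\theta\in\partial V(z(t))$. Let $K$ be the zero set of $z(t)$. At the start, $t=T$ and $M'=A$. At the later steps, $p$ is the tilt just after $t$, and no face of $B(M')$ is met just after $t$. Then $v_i^K(p)>0$ on $B(M')\cap K$, which implies \eqref{leave}. In situation (I), $K$ is empty at the start. So Lemma~\ref{sign} always gives $\gamma\le0$ on $\A_K(p)$.

Let $q$, $U$ and $M=M'P_U$ be as in (c). Lemma~\ref{crit}(a) shows that $q=P_U^\top p=M^\top\theta$ and that $U$ is stable for $q$. A face $j\in B(M)\cap K$ lies outside $U$. Moreover, either $j\in B(M')$, or $Q_{ij}>0$ for some $i\in U$. Hence $v_j^K(q)>0$, by Lemma~\ref{key}(b) in situation (I) and by Lemma~\ref{crit}(b) in situation (II). This proves (c). If $t=0$, the construction stops.

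Suppose that $t>0$. Choose $q\in\A_K(p)$ with the least sum of coordinates. Then $\gamma_i(q)\le0$ on $K$. By Lemma~\ref{tests}(ii), $q$ is critical and $v^K(q)$ vanishes on $K$. By (c) we get $B(M)\cap K=\emptyset$. The lemmas just quoted show more: a face $j\in K\setminus U$ is not in $B(M')$, and satisfies $Q_{ij}=0$ for all $i\in U$. So $B(M')\cap K\subset U$. These faces have positive charge for $p$; in situation (I) this is Lemma~\ref{key}(a). Thus $p$ has non-negative charges on $K$, and $q=P_K^\top p$ is the least element of $\A_K(p)$.

Let $t'<t$ be the last time before $t$ at which a face of $B(M)$ is met, with $t'=0$ if there is none. By Lemma~\ref{tests}(iii),(iv), the tilt is $q$ on $(t',t)$, and $q\in\partial V(z(t'))$. We can therefore continue from $t'$ with the matrix $M$. If $t'>0$, then $B(M)$ meets the zero set of $z(t')$, so the next set $U$ is non-empty.

Next we show that $z_U=0$ on an interval ending at $t$. Otherwise, by (P3), some $i\in U$ has $z_i>0$ on an interval $(t-\delta,t)$. For small $\eps>0$, the point $q+\eps e^{U,i}$ lies in $\A_K(p)\subset\partial V(z(t))$. Its charges on $K$ vanish, except for a positive charge on face $i$. By Lemma~\ref{tests}(iii), it is also the tilt just before $t$. This is absurd.

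It remains to show that the construction reaches time $0$ in finitely many steps. Suppose instead that the times decrease to some $t_*\ge0$. The tilts are critical and decreasing, so they converge to a critical point $p_*$. Let $K$ be the zero set of $z(t_*)$, and let $(v,\lambda)=(v^K(p_*),\lambda^K(p_*))$. Compare, by (P2), with constant drifts slightly above and slightly below $\mu_{p_*}$. On some interval $(t_*,t_*+\delta)$, we find that $z_i>0$ if $i\notin K$ or $v_i>0$, and that $\ell_i$ is strictly increasing if $\lambda_i>0$.

Let $p_*+u$ be the tilt of a phase inside this interval, so that $u\ne0$. As $u$ is a sum of jumps of the tilt in the interval, we have $u\cdot v=0$. By (a), the faces with $\lambda_i>0$ carry no charge in any of these phases, so $\lambda\cdot R^\top u=0$. Hence
\[
\gamma(p_*+u)=u\cdot v-\lambda\cdot R^\top u+\tfrac12u\cdot\Sigma u>0,
\]
which is a contradiction.
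\end{proof}

In case (S), part (a) gives $B_1=\emptyset$. So $M_1=0$, and the first interval is the initial wait. The number of phases is thus $m(\xi)=n$ in case (T), and $m(\xi)=n-1$ in case (S). We put
\[
w_k=M_k\mu_{p^k},\qquad s_k=t_k-t_{k-1}.
\]
Since $M_kz(t_k)=M_{k+1}z(t_k)$, summing the increments of $M_kz$ gives
\begin{equation}\label{sum}
a=\sum_ks_kw_k .
\end{equation}

\subsection*{Ties}
A \emph{tie} at $t_k$ is a critical element of $\A_{K_k}(p^{k+1})$ which is not among $p^1,\dots,p^n$. One may think of it as a phase of length zero. Let $j_k$ be the largest number of ties in a chain of $\A_{K_k}(p^{k+1})$, and put $j(\xi)=j_0+\dots+j_n$. It is finite by (c).

From now on we assume that $a$ satisfies the conclusion of the next lemma, which is proved in Appendix~\ref{app:gen}. For $M\in\mathcal M$, let $w_M(\theta')=M\mu_{M^\top\theta'}$.

\begin{lemma}[Generic directions]\label{generic}
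Almost every $a\in\R^l$, and every $a\ne0$ if $l=1$, has the following property. Let $\mathcal F\subset\mathcal F'$ be finite subsets of $\mathcal M$, and let $\theta'$ satisfy $\gamma(M^\top\theta')=0$ for all $M\in\mathcal F'$. Suppose that $a$ lies in the span of the $w_M(\theta')$, $M\in\mathcal F$. Then this span contains $w_M(\theta')$ for every $M\in\mathcal F'$, and the ranges of the matrices of $\mathcal F$ span $\R^l$.
\end{lemma}

By \eqref{sum}, the span of the $w_k$ is then the same for all paths of $\Opt$. Its dimension is $\rho$. Moreover, $\sum_ks_kM_k\Sigma M_k^\top$ is positive definite.

\begin{lemma}[Ties can be turned into phases]\label{refine}
For each $\xi\in\Opt$ there is $\xi'\in\Opt$ with $m(\xi')=m(\xi)+j(\xi)$ and $j(\xi')=0$.
\end{lemma}

\begin{proof}
At each $t_k$, insert a longest chain of ties in increasing order, giving each tie a small duration $\eta$. Each tie comes with a set $U$ and a matrix $M$ by Proposition~\ref{structure}(c). By Lemma~\ref{generic}, we can change the old durations by $O(\eta)$ so that \eqref{sum} holds for the longer list. In case (S) we also adjust the initial wait. The new reflected path $z'$ is within $O(\eta)$ of $z$.

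During a phase with matrix $M$, no face of $B(M)$ pushes. In the inserted phases and at the beginning of the old ones, this follows from (c) and the bound $d\ell\le\lambda^{K_k}dt$. Elsewhere it follows from (a) and continuity.

Next, $z'_{U_k}=0$ at the end of the old phase $k$, by (b), (P2) and (P3). The sets $U$ decrease along the inserted chain, and each is stable for its tie. So $z'_U=0$ throughout the corresponding phase. Hence $Mz'$ does not jump when the matrix changes, and at the final time it equals $Az'$.

Therefore $\xi'$ ends with $Az'=a$. By \eqref{cost} its cost is $\theta\cdot a$, so $\xi'\in\Opt$. The zero sets at the new junctions are contained in the old ones. A tie of $\xi'$ would thus lengthen one of the chosen chains, so $j(\xi')=0$.
\end{proof}

\section{Growth of the Laplace transforms}\label{sec:mom}

The next lemma holds in any dimension and for any drift. We will also apply it to $U$-systems.

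\begin{lemma}[Polynomial growth]\label{mom}
Suppose that $\gamma\le0$ on $\A=\A_{[d]}(p)$. Let $j$ be the largest number of critical points in a chain of $\A$, and fix a starting point $z$. Then
\[
\E_ze^{p\cdot Z_t}\le C(1+t)^{j-1}\quad\text{if }j\ge1,\qquad \E_ze^{p\cdot Z_t}\le Ce^{-ct}\quad\text{if }j=0 .
\]
\end{lemma}

\begin{proof}
Let $X^*_s=\sup_{t\le s}|X_t|$. By (P1), $|Z_t-z|+|L_t|\le CX^*_t$. In particular, if face $i$ pushes during $[0,1]$, then $z_i\le CX_1^*$. So for any $q$, with $q^{(i)}=P_{\{i\}}^\top q$,
\begin{equation}\label{step}
e^{q\cdot Z_1}\mathbf 1_{\{L^i_1>0\}}+\int_0^1e^{q\cdot Z_t}dL_t^i\le e^{CX_1^*}\,e^{q^{(i)}\cdot z}.
\end{equation}

For $b>0$ define
\[
\Phi(z)=\max_{q\in\A}\big(q\cdot z+b\,|p-q|_1\big)\ \ge\ p\cdot z .
\]
The expression is affine in $q$. So the maximum is attained in the finite set $\mathcal V\subset\A$ of extreme points of the convex hull of $\A$. If $q$ attains it and $\gamma_i(q)>0$, then $z_i\ge b$, since otherwise $q^{(i)}\in\A$ would do better.

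Fix a time $s$, and let $q\in\mathcal V$ attain the maximum at $Z_s$. If $CX_s^*<b$, no face with $\gamma_i(q)>0$ is met during $[0,s]$, and thus $q\cdot Z_s\le q\cdot z+q\cdot X_s$. It follows that
\[
\E_ze^{\Phi(Z_s)}\le\sum_{q\in\mathcal V}e^{q\cdot z+b|p-q|_1+s\gamma(q)}+e^{\Phi(z)}\,\E\big[e^{CX_s^*};\,CX^*_s\ge b\big],
\]
where $C$ does not depend on $b$. Choosing first $s$ and then $b$ large, we obtain
\begin{equation}\label{drift}
\E_ze^{\Phi(Z_s)}\le\tfrac12e^{\Phi(z)}+C\sum_{q\in\mathcal V,\ \gamma(q)=0}e^{q\cdot z}.
\end{equation}
Iterating \eqref{drift} settles the case $j=0$. For $j\ge1$, it reduces the claim to the same bound for each critical $q\in\A$.

For such a $q$, It\^o's formula gives
\begin{equation}\label{ito}
\E_ze^{q\cdot Z_t}=e^{q\cdot z}+\sum_i\gamma_i(q)\,\E_z\int_0^te^{q\cdot Z_{t'}}dL^i_{t'} .
\end{equation}
By \eqref{step}, this is at most $C+C\sum_{i:\gamma_i(q)>0}\sum_{k=0}^{\lfloor t\rfloor}\E_ze^{q^{(i)}\cdot Z_k}$. When $\gamma_i(q)>0$, a chain of $\A_{[d]}(q^{(i)})$ has at most $j-1$ critical points, because $q$ can be added on top of it. We conclude by induction on $j$.
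\end{proof}

\section{Change of measure and negligible contributions}\label{sec:neg}

\subsection*{Localisation near the optimal paths}
Let $f\ge0$, $f\not\equiv0$, be continuous with compact support on $\R^l$. For Theorem~\ref{thm3}, let $f$ be instead the indicator of $\R_+^l$. In both cases $\widehat f(\zeta)=e^{-\theta\cdot\zeta}f(\zeta)$ is Riemann integrable and at most $Ce^{-c|\zeta|}$.

Consider the space of pairs $(T,\xi)$, where $T\le H$ and $\xi$ is continuous and stopped at $T$. We use the distance $|T-T'|+\|\xi-\xi'\|_\infty$, with open balls $\mathcal B(\xi,\eps)$. The set $\Opt$ is compact in this space. Let $X^{r,t}$ be the path $X(r\,\cdot)/r$ stopped at time $t/r$. We define a measure $\nu_r$ by
\[
\nu_r(\chi)=e^{rW(a)}\times
\begin{cases}
\displaystyle\int_0^{Hr}\E_{z_0}\big[f(AZ_t-ra)\chi(X^{r,t})\big]dt&\text{in case (T)},\\[2mm]
\E_0\big[f(AZ_{Hr}-ra)\chi(X^{r,Hr})\big]&\text{in case (S)}.
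\end{cases}
\]

\begin{lemma}[Exponentially negligible part]\label{local}
If $H$ is large enough, then
\[
e^{rW(a)}\int f(Az-ra)\,G(dz)=\nu_r(1)+O(e^{-r}).
\]
The $\nu_r$-mass outside any neighbourhood of $\Opt$ is exponentially small.
\end{lemma}

\begin{proof}
In case (S) the first claim follows from (P4). In case (T), choose $i$ with $(R^{-1}\mu)_i>0$. Since $(R^{-1}Z_t)_i\ge(R^{-1}X_t)_i$, we have $\P(|Z_t|\le Cr)\le e^{-ct}$ for $t\ge Hr$ and $H$ large, and the first claim follows again. The second claim is the upper bound in Schilder's theorem, combined with (P1).
\end{proof}

\subsection*{Change of measure}
Fix $\xi\in\Opt$, with the notation of Proposition~\ref{structure}. Constants may now depend on $\xi$, but not on $r$ or $\eps$. We write $t$ for the terminal time in $\nu_r$, and all time intervals are intersected with $[0,t]$.

Fix $\delta>0$ small. Suppose that $X^{r,t}\in\mathcal B(\xi,\eps)$, with $\eps$ small compared with $\delta$ and $r$ large. By (P1), the rescaled processes $Z$ and $L$ are within $C\eps$ of $z$ and $\ell$. Proposition~\ref{structure} then gives the following.
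\begin{itemize}
\item During $r[t_k-\delta,t_k+\delta]$ only faces of $K_k$ are met. For $k\ge1$, the process $Z_{U_k}$ follows the $U_k$-system on this interval, and $|Z_{U_k}|\le C\eps r$ on $r[t_k-\delta,t_k]$.
\item No face of $B_k$ pushes during $r[t_{k-1}+C\eps,t_k+\delta]$.
\item For $1\le k<n$, some face of $B_{k+1}$ pushes during $r[t_k-C\eps,t_k]$.
\end{itemize}
The second point uses $v_i^{K_{k-1}}(p^k)>0$ on $B_k\cap K_{k-1}$. The third uses that $\ell_{U_k}$ increases at a positive rate just before $t_k$.

For $1\le k<n$, let $\tau_k$ be the least integer such that no face of $B_{k+1}$ pushes during $[\tau_k,r(t_k+\delta)]$. Let $\tau_0\ge0$ be the least integer such that no face with $\gamma_i(p^1)>0$ pushes during $[\tau_0,r\delta]$. Let $\tau_n=t$. Then
\begin{equation}\label{range}
|\tau_k-rt_k|\le C\eps r,\qquad0\le k\le n .
\end{equation}
For $k\ge2$, no face of $B_k$ pushes during $[\tau_{k-1},\tau_k]$. Therefore
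\begin{equation}\label{decomp}
AZ_t=\sum_{k=1}^nM_k(X_{\tau_k}-X_{\tau_{k-1}})+\sum_{k=1}^n(M_{k+1}-M_k)Z_{\tau_k}+M_1\big(Z_{\tau_0}+R(L_{\tau_1}-L_{\tau_0})\big).
\end{equation}
Note that $(M_{k+1}-M_k)z$ depends only on $z_{U_k}$.

For a deterministic $\tau$, let $\P^\tau$ be the law under which $X$ has drift $\mu$ before $\tau_0$ and drift $\mu_{p^k}$ on $[\tau_{k-1},\tau_k]$. The $p^k$ are critical, so
\[
\frac{d\P}{d\P^\tau}=\exp\Big(-\sum_kp^k\cdot(X_{\tau_k}-X_{\tau_{k-1}})\Big).
\]
Take the scalar product of \eqref{decomp} with $\theta$, and recall that $W(a)=\theta\cdot a$. For $\chi$ vanishing outside $\mathcal B(\xi,\eps)$ we obtain
\begin{equation}\label{gir}
\nu_r(\chi)=\sum_\tau\E^\tau\Big[\widehat f(AZ_t-ra)\,\chi(X^{r,t})\prod_{k=0}^n\Xi_k\,;\ \mathcal T_\tau\Big].
\end{equation}
Here $\mathcal T_\tau$ is the event that the times defined above take the values $\tau$, and
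\[
\Xi_0=e^{p^1\cdot(Z_{\tau_0}+R(L_{\tau_1}-L_{\tau_0}))}\le e^{p^1\cdot Z_{\tau_0}},\qquad\Xi_k=e^{u^k\cdot Z_{\tau_k}}\quad(k\ge1).
\]
The sum runs over \eqref{range}. In case (T) it includes the integral over $\tau_n=t$. In case (S) we have $\tau_0=0$, $\Xi_0=1$ and $\tau_n=Hr$. In both cases, once $\tau_0$ is fixed, there are $m(\xi)$ free durations $\tau_k-\tau_{k-1}$.

\begin{prop}[Upper bound near any optimal path]\label{upper}
Let $\xi\in\Opt$ and $\iota=m(\xi)+j(\xi)$. For all small $\eps$,
\[
\limsup_{r\to\infty}\ r^{\frac{l+\rho}2-\iota}\,\nu_r(\mathcal B(\xi,\eps))\le C\eps^{\iota-\rho}.
\]
\end{prop}

\begin{proof}
Let $\Delta=\lceil b\eps r\rceil$, where $b$ is a large constant and $b\eps<\delta/2$. Consider the \emph{windows} $[0,\tau_0+\Delta]$ and $[\tau_k-\Delta,\tau_k]$ for $1\le k\le n$. For $k\ge1$, let $Y^k$ be the $U_k$-system driven by $X$ and started from $0$ at time $\tau_k-\Delta$. Under $\P^\tau$ it is stable in its window.

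On the ball, $Z_{U_k}$ starts its window below $C\eps r$, and $\prod_k\Xi_k\le e^{C\eps r}$. These constants do not depend on $b$. By (P4), the event that $Z_{U_k}$ and $Y^k$ differ by more than $1$ at time $\tau_k$ contributes at most a power of $r$ times $e^{C\eps r-c\Delta}$ to \eqref{gir}. We fix $b$ so large that this is exponentially small, and we discard this event.

By (P2), $Y^k$ pushes whenever $Z_{U_k}$ does. Hence $\Xi_k\le C\overline\Xi_k$ on the remaining event, where
\begin{align*}
\overline\Xi_0&=e^{p^1\cdot Z_{\tau_0}}\mathbf 1\{\tau_0=0,\text{ or a face with }\gamma_i(p^1)>0\text{ pushes during }[\tau_0-1,\tau_0]\},\\
\overline\Xi_k&=e^{u^k\cdot Y^k_{\tau_k}}\mathbf 1\{\text{a face of }B_{k+1}\text{ pushes for }Y^k\text{ during }[\tau_k-1,\tau_k]\},\qquad1\le k<n,\\
\overline\Xi_n&=e^{u^n\cdot Y^n_{\tau_n}}.
\end{align*}
These variables are independent, since they depend on disjoint windows.

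The kernel of $Y^k$ is $u\mapsto\gamma(p^k+u)$, and the set $\A$ of Lemma~\ref{mom} for the vector $u^k$ is $\A_{K_k}(p^{k+1})-p^k$. For $k<n$, estimate \eqref{step} replaces $p^{k+1}$ by a strictly lower point of this set. The chains that remain have at most $j_k+1$ critical points if $k\ge1$, counting the least element $p^k$. They have at most $j_0$ critical points if $k=0$. Lemma~\ref{mom} therefore gives
\begin{equation}\label{weights}
\E^\tau\overline\Xi_k\le C(\eps r)^{j_k}\quad(1\le k\le n),\qquad\sum_{\tau_0\le C\eps r}\E^\tau\overline\Xi_0\le C(\eps r)^{j_0}.
\end{equation}

By \eqref{decomp}, $AZ_t=\mathcal G+\mathcal W+O(1)$. Here $\mathcal G$ is the part of the first sum in \eqref{decomp} that comes from times outside the windows, and $\mathcal W$ is a function of the increments of $X$ in the windows. The joint law of $\mathcal W$ and the $\overline\Xi_k$ depends on $\tau$ only through $\tau_0$. The vector $\mathcal G$ is Gaussian and independent of them. Its covariance lies between $crI$ and $CrI$. Its mean is $\sum_k(\tau_k-\tau_{k-1})w_k$, up to a vector independent of $\tau$.

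The $w_k$ have rank $\rho$. We sum first over $\rho$ durations with independent $w_k$, and then over the other free durations. This gives, uniformly in $x\in\R^l$,
\begin{equation}\label{gauss}
\sum_{\tau_1,\dots,\tau_n}r^{-l/2}\exp\Big(-\frac cr\Big|x-\sum_k(\tau_k-\tau_{k-1})w_k\Big|^2\Big)\le Cr^{(\rho-l)/2}(\eps r)^{m(\xi)-\rho}.
\end{equation}
Since $\widehat f\le Ce^{-c|\cdot|}$, the bound follows from \eqref{gir}, \eqref{weights} and \eqref{gauss}.
\end{proof}

\section{Main contribution and proof of the theorems}\label{sec:ess}

Let $\mathcal S$ be the affine space of free durations $s$ satisfying \eqref{sum}. It has dimension $m(\xi)-\rho$. Let $\xi^s$ be the path with the same tilts as $\xi$ and with durations $s$.

\begin{prop}[Contribution of a path without ties]\label{exact}
Suppose that $j(\xi)=0$, and let $\eps$ be small. For every bounded continuous $\chi\ge0$ vanishing outside $\mathcal B(\xi,\eps)$,
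\[
\lim_{r\to\infty}r^{\frac{l+\rho}2-m(\xi)}\nu_r(\chi)=c_0c_1\cdots c_n\int_{\R^l}\widehat f(\zeta)d\zeta\int_{\mathcal S}\chi(\xi^s)J(s)\,ds .
\]
The function $J$ is continuous and positive, and $c_0,\dots,c_n\in(0,\infty)$. None of these depends on $f$ or $\chi$, and only $c_0$ depends on $z_0$. In case \textup{(S)}, $c_0=1$. In case \textup{(T)}, $c_0=h_{p^1}(z_0)$, and $h_{p^1}$ is harmonic.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let $\psi_N:\R_+\to[0,1]$ be Lipschitz, equal to $1$ on $[0,N]$ and to $0$ beyond $N+1$. In \eqref{gir}, multiply $\Xi_0$ by $\psi_N(\tau_0+|Z_{\tau_0}|)$, and multiply $\Xi_k$ by $\psi_N(|(Z_{\tau_k})_{U_k}|)$ for $k\ge1$. We claim that the normalised error tends to $0$ as $N\to\infty$, uniformly for large $r$.

To see this, repeat the proof of Proposition~\ref{upper}. Since $j_0=0$, the series $\sum_{\tau_0}\E^\tau\overline\Xi_0$ converges. For $1\le k<n$, estimate \eqref{step} bounds $\overline\Xi_k$ by a sum of terms $e^{u\cdot Y^k_{\tau_k-1}}$ with $u\ge0$, each multiplied by an independent integrable factor. These terms have bounded mean, because $j_k=0$. The same holds directly for $\overline\Xi_n$. By (P2) and (P4), $Y^k$ increases stochastically to its stationary law as the window grows. So the $\overline\Xi_k$ are uniformly integrable, and the $Y^k_{\tau_k}$ are tight. This proves the claim.

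\emph{Step 2: independence of the junctions.} Fix $N$, so that the weights are bounded. Now take $\Delta=\lfloor r^{1/4}\rfloor$, with windows $[0,\tau_0+\Delta]$ and $[\tau_k-\Delta,\tau_k+\Delta]$. Put $s_k=(\tau_k-\tau_{k-1})/r$. For $k\ge1$, let $Y^{k,-}$ and $Y^{k,+}$ be the $U_k$-systems started at time $\tau_k-\Delta$ with all coordinates equal to $0$ and to $\sqrt\Delta$, respectively.

The following hold outside an event of $\P^\tau$-probability $O(e^{-r^c})$, uniformly in $\tau$.
\begin{itemize}
\item The path $X^{r,t}$ is within $o(1)$ of $\xi^s$, and $X$ oscillates by at most $r^{1/3}$ in each window. In particular $X^{r,t}\in\mathcal B(\xi,C\eps)$, so the description of Section~\ref{sec:neg} applies.
\item We have $Y^{k,-}\le Z_{U_k}\le Y^{k,+}$ in the $k$th window, and the two bounds differ by at most $1/r$ at time $\tau_k$. This follows from (P2) and (P4), since $U_k$ is stable from time $r(t_k-\delta)$ to time $\tau_k$.
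\item For $0\le k<n$, no face of $B_{k+1}$ pushes during $[\tau_k+\Delta,r(t_k+\delta)]$. This follows from \eqref{comp}.
\end{itemize}
The weight and the condition attached to $\tau_0$ are then determined by the first window.

For $1\le k<n$, the condition on $\tau_k$ says that the faces of $B_{k+1}$ push during $[\tau_k-1,\tau_k]$, but not during $[\tau_k,\tau_k+\Delta]$. Pushing for $Y^{k,+}$ implies pushing for $Z$, which implies pushing for $Y^{k,-}$. The condition thus lies between two events determined by the window. By (P4), the laws of $Y^{k,\pm}_{\tau_k-1}$ converge in total variation to the stationary law. Hence the difference between the two events has probability tending to $0$.

In this way the product of the weights and of $\mathbf 1_{\mathcal T_\tau}$ is enclosed between two products of independent window variables, up to $O(1/r)$. For $k\ge1$, the means of the upper and lower factors have a common limit $c_k^N$. To describe it, let $\mathcal Y$ be the $U_k$-system which is stationary with tilt $p^k$ up to time $0$, and has tilt $p^{k+1}$ afterwards. As $N\to\infty$, $c_k^N$ converges to
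\[
c_k=\E\big[e^{u^k\cdot\mathcal Y_0};\ \text{faces of }B_{k+1}\text{ push during }[-1,0]\text{ and never afterwards}\big]
\]
for $1\le k<n$, and to $c_n=\E e^{u^n\cdot\mathcal Y_0}$ for $k=n$. Similarly, the means of the first factor, summed over $\tau_0$, converge to a constant $c_0$ as $r\to\infty$ and then $N\to\infty$. All these constants are finite by Step 1.

They are also positive. With positive probability the required push occurs, and all coordinates are large at the end of that unit interval. From such a point, the noiseless path with tilt $p^{k+1}$ moves away from the faces of $B_{k+1}$ at linear speed. By (P1), the random path then avoids these faces for ever with positive probability.

\emph{Step 3: the Gaussian integral.} As before, $AZ_t=\mathcal G+\mathcal W+o(1)$, where $\mathcal G$ is independent of the windows. Now $\mathcal W=O(r^{1/3})$, which is $o(\sqrt r)$. Let $\phi_s$ be the centred Gaussian density with covariance $\sum_ks_kM_k\Sigma M_k^\top$. Conditionally on the windows, the mean of $\widehat f(\mathcal G+\mathcal W+o(1)-ra)$ is
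\[
r^{-l/2}\,\phi_s\Big(\sqrt r\,\Big(a-\sum_ks_kw_k\Big)\Big)\int\widehat f ,
\]
up to $o(1)$ times the summand of \eqref{gauss} with $x=ra$. Here we use that $\widehat f$ is Riemann integrable and decays exponentially. By \eqref{gauss}, the errors are negligible after summation.

The sum over $\tau$ is a Riemann sum with mesh $1/r$ in $s$, for a function which varies on the scale $r^{-1/2}$. Write $s$ as a point of $\mathcal S$ plus $r^{-1/2}$ times a vector in a fixed complementary subspace, of dimension $\rho$. We find
\[
\sum_{\tau_1,\dots,\tau_n}\chi(\xi^s)\,r^{-l/2}\phi_s\Big(\sqrt r\Big(a-\sum_ks_kw_k\Big)\Big)=r^{m(\xi)-\frac{l+\rho}2}\Big(\int_{\mathcal S}\chi(\xi^s)J(s)ds+o(1)\Big),
\]
where $J(s)$ is a positive constant times the integral of $\phi_s$ over the span of the $w_k$. Letting $N\to\infty$ gives the stated limit.

\emph{Step 4: the constant $c_0$ in case \textup{(T)}.} Let $p=p^1$, and let $t$ be an integer. Split $\E_{z_0}e^{p\cdot Z_t}$ according to the least integer $\tau_0$ such that no face of positive charge pushes during $[\tau_0,t]$. Then tilt $X$ by $p$ after $\tau_0$. The term of index $\tau_0$ is at most $\E^\tau\overline\Xi_0$, and as $t\to\infty$ it converges to the corresponding term of $c_0$. So $\E_{z_0}e^{p\cdot Z_t}\to c_0$.

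In \eqref{ito}, the terms of positive charge have finite limits, by \eqref{step} and Lemma~\ref{mom}. Hence so do the terms of negative charge, and $c_0=h_p(z_0)$. Finally, \eqref{ito} and the Markov property give $\E_{z_0}h_p(Z_t)=h_p(z_0)$.
\end{proof}

\begin{prop}[Total mass]\label{total}
The number $m=\max_{\Opt}m(\xi)$ is finite. There is $C_*\in(0,\infty)$, independent of $f$, such that
\[
\int f(Az-ra)\,G(dz)\sim C_*\,r^{m-\frac{l+\rho}2}e^{-rW(a)}\int\widehat f .
\]
In case \textup{(T)}, $C_*$ depends on $z_0$ as stated in Theorem~\ref{thm1}.
\end{prop}

\begin{proof}
Cover $\Opt$ by finitely many balls as in Proposition~\ref{upper}. Let $m'$ be the largest value of $m(\xi)+j(\xi)$ at their centres. By Lemma~\ref{local}, the measures $r^{(l+\rho)/2-m'}\nu_r$ are bounded and concentrate near the compact set $\Opt$. So they have weak limit points, all carried by $\Opt$.

For any $\xi\in\Opt$, Lemma~\ref{refine} and Proposition~\ref{exact} give $\nu_r(1)\ge cr^{m(\xi)+j(\xi)-(l+\rho)/2}$. Hence $m(\xi)+j(\xi)\le m'$ on $\Opt$. By Lemma~\ref{refine} again, $m'=m$.

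Let $\nu$ be a limit point. A path with $m(\xi)=m$ has no ties. In a neighbourhood of such a path, Proposition~\ref{exact} identifies $\nu$ and shows that it is non-zero.

Let $\Opt'$ be the set of optimal paths with $m(\xi)<m$. By Proposition~\ref{upper}, each $\xi\in\Opt'$ satisfies $\nu(\mathcal B(\xi,\eps))\le C_\xi\eps^{m-\rho}$ for small $\eps$. On the other hand, $\xi$ is determined by its list of matrices and by its durations. So $\Opt'$ lies in countably many Lipschitz images of subsets of affine spaces of dimension less than $m-\rho$. Its $(m-\rho)$-dimensional Hausdorff measure is therefore zero. For each integer $N$, consider the set of $\xi\in\Opt'$ for which the bound holds with $C_\xi=N$ and all $\eps<1/N$. Covering this set by small balls shows that it is $\nu$-null. Hence $\nu(\Opt')=0$.

The limit point is thus unique. It is finite, non-zero and proportional to $\int\widehat f$. In case (T), its restriction to the paths with first tilt $p$ is $h_p(z_0)$ times a measure independent of $z_0$. Lemma~\ref{local} concludes the proof.
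\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Proposition~\ref{total} in situation (I), or in situation (II) with $A=R^{-1}$. The functions
\[
\zeta\mapsto r^{\frac{d+\rho}2-m}e^{rV(y)}g(ry+\zeta)
\]
converge in the sense of distributions to $C(y)e^{-\nabla V(y)\cdot\zeta}$. On any bounded set and for large $r$, they solve the elliptic equation $\frac12\nabla\cdot\Sigma\nabla g-\mu\cdot\nabla g=0$. By interior regularity, the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\xi\in\Opt$ without ties. By Lemma~\ref{key}(c), for $1\le k<n$ the set $B_{k+1}\cap K_k$ is a single face $i_k$. Let $\eta$ be orthogonal to all the $w_k$, and put $\eta^k=M_k^\top\eta$. Then $\eta^k\cdot\mu_{p^k}=0$ for all $k$, and $\eta^1=0$.

Both $\eta^{k+1}-\eta^k$ and $u^k$ are supported by $U_k$ and have no charge on $U_k\setminus\{i_k\}$. So the first is a multiple of the second. Moreover $u^k\cdot\mu_{p^{k+1}}=\frac12u^k\cdot\Sigma u^k>0$, because $p^k$ and $p^{k+1}$ are critical. Hence $\eta^k=0$ implies $\eta^{k+1}=0$. We conclude that $\eta=\eta^n=0$, so $\rho=d$.

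The $w_k$ are the gradients at $\theta$ of the polynomials $\gamma(M_k^\top\cdot)$. So $\theta$ is an isolated zero of one of countably many polynomial systems, and there are only countably many such zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part (i) is Proposition~\ref{total} with $f=\mathbf 1_{\R_+^l}$.

For (ii), take $A=c^\top$ and $a=1$, so that $\theta=W(1)>0$ and $\rho=1$. It remains to identify $\theta$ and $m$. The set $\A_{[d]}(c)$ is a polytope, on which the order is the entrywise one. Its vertices are the $c^U$, as one sees by perturbing along $\pm e^{U,i}$. If $c^U\neq0$, then $\mu\cdot c^U=R^{-1}\mu\cdot R^\top c^U<0$, so $\alpha_U>0$. By strict convexity, $\gamma\le0$ on $\A_{[d]}(\alpha c)$, and the non-zero critical points of this set are the $\alpha c^U$ with $\alpha_U=\alpha$. If $0<\alpha'<\alpha$, then $\A_{[d]}(\alpha'c)$ has no non-zero critical point.

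The tilts of an optimal path form a chain of critical points of $\A_{[d]}(\theta c)$, and they are not all zero. Hence $\theta\ge\alpha$.

Conversely, follow any increasing chain of points $q^k=\alpha c^U$ with $\alpha_U=\alpha$, with positive durations $s_k$. All charges are non-negative, so $\alpha c\cdot z(T)\ge\sum_ks_kq^k\cdot\mu_{q^k}$. The right-hand side is the cost of the path. Therefore $\theta=\alpha$, and each such path is optimal after rescaling. The largest number of phases is thus the length of the longest chain.
\end{proof}

\appendix

\section{Existence of optimal paths}\label{app:ex}

\begin{proof}[Proof of Lemma~\ref{exist}]
Homogeneity follows by scaling. A segment of the orthant, travelled at unit speed, costs at most $C$ times its length, so $V$ is Lipschitz. For a bounded horizon, minimisers exist by (P1) and lower semicontinuity. We bound the horizon below.

In case (T), choose $i$ with $(R^{-1}\mu)_i>0$. Since $(R^{-1}\xi(T))_i\le(R^{-1}y)_i$, the cost is at least $cT$ when $T\ge C|y|$. This bounds the horizon.

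In case (S), let $I[t,t']$ be the cost of an interval. By (P1) and (P3),
\begin{equation}\label{fluid}
|z(t+s)|\le C\sqrt{s\,I[t,t+s]}\qquad\text{if }s\ge C_1|z(t)| .
\end{equation}
Let $b=\max_{[0,t]}|z|$ be attained at time $t'$. Applying \eqref{fluid} on $[(t'-C_1b)^+,t']$ gives $I[0,t]\ge cb$. In particular $V(y)\ge c|y|$.

Now take a minimiser for a fixed horizon $T\ge|y|$, with cost $I\le C|y|$. Let $\sigma_k$ be the first time at which the cost reaches $2^{-k}I$. Up to time $\sigma_k$ we have $|z|\le C2^{-k}I$. Suppose that $[\sigma_{k+1},\sigma_k]$ contains $N$ consecutive intervals of length $CC_12^{-k}I$. One of them costs at most $2^{-k}I/N$. By \eqref{fluid}, it ends at a point of norm at most $C'2^{-k}I/\sqrt N$. If $N$ is a large constant, we can reach this point at the same time by waiting at the origin and then going straight. This costs less than $2^{-k-1}I$, which contradicts minimality.

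Hence $\sigma_0-\lim_k\sigma_k\le CI$. Before $\lim_k\sigma_k$ the path waits at the origin. After $\sigma_0$ its tilt is zero, so $T-\sigma_0\le CI$ by (P3), since $y\ne0$. The minimal cost is thus the same for all large $T$.

Finally, use the norm and scalar product given by $\Sigma^{-1}$. The cost is at least $\int(|\dot\xi||\mu|-\langle\dot\xi,\mu\rangle)dt$, with equality exactly when $|\dot\xi|=|\mu|$ almost everywhere. This integral and the endpoint $z(T)$ are invariant under changes of time. So an optimal path has $|\dot\xi|=|\mu|$, which means that its tilt is critical.
\end{proof}

\section{Generic directions}\label{app:gen}

\begin{proof}[Proof of Lemma~\ref{generic}]
There are countably many pairs $\mathcal F\subset\mathcal F'$, so we may fix one. If the ranges of the matrices of $\mathcal F$ span a proper subspace, we exclude that subspace.

The real algebraic set $\{\theta':\gamma(M^\top\theta')=0\text{ for all }M\in\mathcal F'\}$ is a finite union of smooth manifolds. We can choose them so that the ranks $\rho_1\le\rho_2$ of the families $(w_M)_{M\in\mathcal F}$ and $(w_M)_{M\in\mathcal F'}$ are constant on each. Consider one of these manifolds, of dimension $e$. The vector $w_M$ is the gradient of $\gamma(M^\top\cdot)$, so it is normal to the manifold. Hence $e+\rho_2\le l$.

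If $\rho_1<\rho_2$, the union over this manifold of the spans of $(w_M)_{M\in\mathcal F}$ is a smooth image of a manifold of dimension $e+\rho_1<l$. It is a null set, and we exclude it. When $l=1$, both conclusions are immediate for $a\ne0$.
\end{proof}

\end{document}
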